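# Electronic transport and localization in DNA with slowly fluctuating hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A frozen, disordered DNA strand localizes its electrons, but thermal motion keeps changing the disorder. Here we determine how fast a charge then moves. We take the tight-binding ladder with backbone and redraw each hopping amplitude along the stack at rate $\nu$. We prove that the charge diffuses, and that for small $\nu$ its diffusion constant is $\nu\log^2(1/\nu)$ times a factor between two positive powers of $\log\log(1/\nu)$. It is therefore not proportional to the fluctuation rate, as a finite localization length would suggest. The enhancement comes from rare states with two distant localization centres.

## 1. Introduction

Charge transport in DNA depends on the motion of the molecule as well as on its sequence. Wang, Marsh, Lewis and Römer [1] found that thermal fluctuations localize the frontier orbitals of poly(dA)-poly(dT), and that the highest occupied orbital jumps between bases as the structure evolves. They attributed this to dynamical off-diagonal disorder and suggested that the exchange of localized levels carries charge. Their transport calculations used a ladder model [2,3] with frozen amplitudes and gave localization lengths of up to about 20 base pairs. The rate of the suggested mechanism was left open.

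Time-dependent hopping in DNA was also considered by Kats and Lebedev [4]. The standard description of slow dynamical disorder is now the transient localization scenario [5]. It estimates the diffusion constant as $\nu$ times the squared spread in the frozen system at time $1/\nu$. There are also approximate theories for strong diagonal noise [6]. Rigorous work, based on Pillet's formula [7], has established diffusion in Markovian *potentials* [8] and its weak-noise asymptotics in a localized background [9].

Off-diagonal disorder is special because of Dyson's singularity at the band centre [10,11]. Strong-disorder arguments and field theory predict logarithmic spreading in the frozen chain [12,13]. Marković and Schulz-Baldes [14] recently proved a logarithmic lower bound in finite volume, using eigenstates with two centres. To our knowledge, the slow-fluctuation asymptotics of the diffusion constant for this kind of disorder has not been obtained before.

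In Sec. 2 we introduce the model, state the result and reduce it to a variational problem. Sec. 3 derives the lower bound from short segments of the strand. Sec. 4 derives the upper bound from a multiscale analysis of long strands. We summarise in Sec. 5.

## 2. A tight-binding Hamiltonian with dynamical disorder

### 2.1 The ladder model

On $\ell^2(\mathbb Z)\otimes\mathbb C^d$ let

$$H=H_0\otimes P+1\otimes M,\qquad H_0=\sum_x t_x\big(|x\rangle\langle x+1|+|x+1\rangle\langle x|\big).$$

Here $P\neq0$ is a real orthogonal projection and $M$ is a real symmetric matrix. For the ladder of [1], $d=4$ and $P$ projects on the two bases of a pair. The matrix $M$ holds the onsite energies, the inter-strand hopping and the coupling to the backbone. The fishbone model ($d=2$) and the plain chain ($d=1$) are also included.

As appropriate for poly(dA)-poly(dT), all stacking steps are statistically alike. We write $t_x=e^{\xi_x}$, with $\xi_x$ independent, identically distributed, bounded and of variance $\sigma^2>0$. The unit of energy is fixed by $\mathbb E\xi_x=0$. Each $\xi_x$ is redrawn from its law at the times of its own Poisson process of rate $\nu$.

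Let $U(t)$ be the resulting propagator. A charge started on pair 0 has mean square displacement

$$\langle x^2\rangle_t=d^{-1}\,\mathbb E\sum_x x^2\,\|U(t)(x,0)\|_{\rm HS}^2 .$$

**Theorem.** *Put $\Gamma=\log(1/\nu)$.*

*(a) For every $\nu>0$, $\langle x^2\rangle_t=2D(\nu)t+O(1)$ as $t\to\infty$.*

*(b) For all small $\nu$, $\;D(\nu)\ge c\,\nu\,\Gamma^2(\log\Gamma)^2$.*

*(c) If $\xi_x$ has a bounded density, then for all small $\nu$, $\;D(\nu)\le C\,\nu\,\Gamma^2(\log\Gamma)^a$, where $a$ is an absolute constant.*

Parts (a) and (b) also cover binary amplitudes, such as the values $1$ and $1/2$ used in [1]. Positive constants $c,C$ depend only on $P$, $M$ and the law of $\xi_x$, and $\lesssim$ means $\le C\times$.

### 2.2 The variational approach to transport

We follow the framework of [7,8] and the variational method of [15]. Consider random matrices $g(x,y)$ that are covariant under translations, with inner product

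$$\langle g,g'\rangle=d^{-1}\,\mathbb E\sum_x{\rm tr}\,g(x,0)^*g'(x,0).$$

Such a matrix is determined by its column at 0. By stationarity, taking adjoints preserves the norm. Hence multiplication on either side by a bounded covariant operator is bounded, and $A=i[H,\cdot\,]$ is bounded and skew-adjoint.

Let $B=\sum_x(1-\mathbb E_x)$, where $\mathbb E_x$ integrates out $\xi_x$, and put $\mathcal E(g)=\langle g,Bg\rangle$. In the Hoeffding decomposition $g=\sum_T g_T$ over finite sets $T$ of bonds, $B$ multiplies $g_T$ by $|T|$. Thus $\|g-\mathbb Eg\|^2\le\mathcal E(g)$, and $B\le n$ on functions of $n$ bonds. Let $X$ be the position operator and $J=i[H,X]$.

**Lemma 1.** *There is a self-adjoint covariant $g_*$ with $i[H,X+g_*]=\nu Bg_*$, and (a) holds with $D=\nu\mathcal E(g_*)$. For $\nu\le1$ we have $\|g_*\|^2\lesssim1+\mathcal E(g_*)$, and*

$$D\lesssim\nu\,(1+\mathcal E(g))\quad\text{whenever}\quad\|[H,X+g]\|\le\nu .\tag{1}$$

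*Proof.* Let $\mathcal L=\nu B-A$. Both $\mathcal L$ and $\mathcal L^*$ have kernel $\mathcal N=\ker A\cap\ker B$. For nonrandom $f(x,y)=f_{x-y}$, separating the mean and the fluctuating part of $H$ shows that $\|Af\|^2$ is comparable to

$$\|[P,f_0]\|^2+\sum_{n\ne0}\big(\|Pf_n\|^2+\|f_nP\|^2\big)+\sum_n\|[M,f_n]\|^2 .$$

Indeed, the first two terms are entries of $[(|0\rangle\langle1|+|1\rangle\langle0|)\otimes P,f]$, and $[\mathbb EH,f]$ then gives the third. This form is a direct sum of copies of two finite-dimensional forms. Hence $\|f\|\lesssim\|Af\|$ for $f\perp\mathcal N$. The same expression shows that $J\perp\mathcal N$.

Take $g\perp\mathcal N$ and $f=\mathbb Eg$. Pair the identity $Af=\nu Bg-\mathcal Lg-A(g-f)$ with $Af$, which only has components with $|T|\le1$. This gives

$$\|g\|\lesssim\|\mathcal Lg\|+(1+\nu)\,\mathcal E(g)^{1/2}.$$

Since $\nu\mathcal E(g)={\rm Re}\langle g,\mathcal Lg\rangle$, the operator $\mathcal L$ is bounded below on $\mathcal N^\perp$. The same holds for $\mathcal L^*$, so both are invertible there. Put $g_*=\mathcal L^{-1}J$. It is self-adjoint because $\mathcal L$ commutes with taking adjoints, and the last display bounds its norm.

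Pillet's formula states that $e^{-t\mathcal L}g$ is the average of $U(t)^*g(\xi(t))U(t)$ given $\xi(0)$. Integrating the equation of motion for $X$ therefore gives

$$\langle x^2\rangle_t=2\int_0^t\!ds\int_0^s\!ds'\,\langle J,e^{-s'\mathcal L}J\rangle=2t\langle J,g_*\rangle-2\big\langle(\mathcal L^*)^{-1}J,(1-e^{-t\mathcal L})g_*\big\rangle .$$

This proves (a), with $D=\langle J,g_*\rangle=\nu\mathcal E(g_*)$.

In (1) we may replace $g$ by its real part. Then ${\rm Re}\langle J,g\rangle=0$, because $J$ is imaginary. With $r=J+Ag$ we obtain

$$\nu\mathcal E(g_*)={\rm Re}\langle g_*,r\rangle+\nu\,{\rm Re}\langle Bg_*,g\rangle\le\nu\|g_*\|+\nu\sqrt{\mathcal E(g_*)\mathcal E(g)},$$

and (1) follows. ∎

### 2.3 Zero modes and the staggered walk

The zero modes of $H_0$ are exponentials of a random walk, as is well known [11,14]. Define

$$S(x+1)-S(x)=-(-1)^x\xi_x,\qquad V_x(z)=(-1)^x\big(S(z)-S(x)\big),$$

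and $\varphi(x)=(-1)^{\lfloor x/2\rfloor}\exp(-(-1)^xS(x))$. For any choice of the additive constant in $S$, we have $t_x\varphi(x)\varphi(x+1)=(-1)^x$. Hence, for every sequence $f$,

$$H_0(\varphi f)(y)=(-1)^y\,\frac{f(y+1)-f(y-1)}{\varphi(y)} .\tag{2}$$

A shift by one site reverses the sign of $S$, so statements about $V_x$ need only be checked for even $x$.

## 3. Two-centre states in *short* segments

A state with two centres a distance $\Gamma^2$ apart forces $g_*$ to be large at those centres. The centres move quickly when bonds are redrawn, which makes $\mathcal E(g_*)$ larger still.

### 3.1 Generating the states

Let $m=\lfloor\Gamma^2/16\rfloor$ and $h=\sqrt m$, and normalize $S(m)=0$. Let $\vartheta$ be piecewise linear with values $3,0,1,-2$ at $0,1,2,3$. By the invariance principle, the event

$$G=\{\,|S(x)-h\vartheta(x/m)|\le h/100\ \text{ for }0\le x\le3m\,\}$$

has probability at least $c$. We work on $G$.

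Let $I_a$ be the even sites of $[0,2m]$ and $I_b$ the odd sites of $[m,3m]$. Put

$$Z_a=\sum_{I_a}\varphi^2,\qquad e_a=Z_a^{-1/2}\varphi1_{I_a},$$

and define $Z_b,e_b$ likewise. These unit vectors are concentrated near $m$ and $2m$, so

$$\langle e_b|X|e_b\rangle-\langle e_a|X|e_a\rangle\ge m/2.\tag{3}$$

The number $\epsilon=(Z_aZ_b)^{-1/2}$ lies between $e^{-1.03h}$ and $e^{-0.97h}$.

We smooth the inner cutoffs by setting

$$\tilde e_a(x)=\frac{\varphi(x)}{\sqrt{Z_a}\,Z_b}\sum_{y\in I_b,\,y>x}\varphi(y)^2,\qquad \tilde e_b(y)=\frac{\varphi(y)}{\sqrt{Z_b}\,Z_a}\sum_{x\in I_a,\,x<y}\varphi(x)^2$$

for even $x\ge0$ and odd $y\le3m$, and zero elsewhere. On $[m,3m]$, the difference $\tilde e_a-e_a$ is at most $m\exp(h\vartheta-1.9h)$, and it vanishes elsewhere. The same argument applies to $\tilde e_b$ by reflection. So both differences have norm at most $e^{-h/2}$.

By (2), $H_0\tilde e_a=\epsilon e_b$ and $H_0\tilde e_b=\epsilon e_a$, up to single boundary terms smaller than $e^{-2h}$. Thus $\psi_\pm=(\tilde e_a\pm\tilde e_b)/\sqrt2$ satisfy $\|(H_0\mp\epsilon)\psi_\pm\|\lesssim\epsilon e^{-h/2}$.

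The eigenvalues of $M+zP$ are analytic in $z$, and their slopes sum to ${\rm tr}\,P>0$. Choose an analytic normalized eigenpair $(e(z),v(z))$ with $e'(0)>0$. Then $\Psi_\pm=\psi_\pm\otimes v(\pm\epsilon)$ are approximate eigenvectors of $H$, with error $O(\epsilon e^{-h/2})$. Their energies differ by $\Delta\ge c\epsilon$.

Let $Y=X+g_*$. Then $\langle\Psi_+|Y|\Psi_-\rangle$ equals $\Delta^{-1}\langle\Psi_+|[H,Y]|\Psi_-\rangle$, up to $O(e^{-h/2})$ times the norm of $Y$ restricted to $[-1,3m+1]$.

Insert $[H,Y]=-i\nu Bg_*$ and average over $G$. We can move $B$ onto $1_G\Delta^{-1}|\Psi_+\rangle\langle\Psi_-|$, which depends on at most $3m+2$ bonds. Since $\nu\le e^{-4h}$, this gives

$$\big|\mathbb E\,1_G\langle\Psi_+|Y|\Psi_-\rangle\big|\lesssim e^{-ch}(1+\|g_*\|).$$

The same bound holds with $\Psi_\pm$ replaced by $(e_a\pm e_b)\otimes v(0)/\sqrt2$.

Let $g=\langle v(0)|g_*|v(0)\rangle$. Let $f$ be the covariant operator obtained by summing all translates of $1_G(|e_a\rangle\langle e_a|-|e_b\rangle\langle e_b|)$. Taking real parts and using (3), we find

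$$\langle f,g\rangle\ge cm-Ce^{-ch}(1+\|g_*\|).\tag{4}$$

### 3.2 Quantifying the motion of the centres

The minimum of a walk is known to be sensitive to noise [16]. We need an estimate that is uniform in the noise strength. Its proof uses the harmonic function of a cone, as in [17].

**Lemma 2.** *Obtain $S'$ from $S$ by redrawing each bond independently with probability $p\in(0,1]$, and start both walks at 0. For $k,n\ge1$,*

$$\mathbb P\big(S(i)\ge-k\text{ and }S'(i)\ge-k\text{ for }0\le i\le n\big)\lesssim k^2n^{-1/2-c\sqrt p}.$$

*Proof.* Call the event survival to time $n$. For a single walk its probability is $O(k/\sqrt n)$, by optional stopping. Put

$$\sigma_+^2=\sigma^2(1-p/2),\quad\sigma_-^2=\sigma^2p/2,\quad\theta=\sigma_-/\sigma_+,\quad z_n=\frac{2k+S(n)+S'(n)}{2\sigma_+}+i\,\frac{S(n)-S'(n)}{2\sigma_-}.$$

Then $\sqrt{p/2}\le\theta\le1$. The increments of $z_n$ are centred and have identity covariance. Their size and their third absolute moment are $O(1/\theta)$. Survival means staying in the cone ${\rm Re}\,z\ge\theta|{\rm Im}\,z|$.

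Let $\gamma=1+\theta/10$, $R=C\theta^{-2}$ with $C$ large, and $\Phi(z)={\rm Re}\,z^\gamma-|z|^{\gamma-1/2}$. In the cone, the angle to the imaginary axis is at least $\pi\theta/4$. Hence, for $z$ in the cone with $|z|\ge R/2$,

$$\tfrac12|z|^{\gamma-1}{\rm Re}\,z\le\Phi(z)\le|z|^{\gamma-1}{\rm Re}\,z .$$

The Laplacian of $\Phi$ is at most $-\frac14|z|^{\gamma-5/2}$. Its third derivatives are $O(\theta|z|^{\gamma-3}+|z|^{\gamma-7/2})$. By Taylor's formula, $\Phi(z_n+R)$, stopped when $z_n$ leaves the cone, is a nonnegative supermartingale.

Write $y_n=\mathbb E[{\rm Re}\,z_n;\text{survival to }n]$. Optional stopping gives $y_n\lesssim k$. Start the supermartingale at $n_0=\lceil R^2\rceil$. At that time

$$|z_{n_0}+R|^{\gamma-1}\le(Ck\theta^{-5})^{\theta/10}\lesssim k,\qquad \mathbb E[{\rm Re}\,z_{n_0}+R;\text{survival}]\lesssim k .$$

So $\mathbb E[\Phi(z_n+R);\text{survival}]\lesssim k^2$ for all $n\ge n_0$.

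Splitting at ${\rm Re}\,z_n=n^{1/4}$ now gives $y_n\lesssim k^2n^{-\theta/40}$. This also holds for $n\le n_0$, because $n_0^\theta\lesssim1$. Finally, apply the single-walk bound to the lower of the two walks between times $n$ and $2n$. Survival to $2n$ has probability $O(y_n/\sqrt n+k/n)$. ∎

### 3.3 Result for the lower bound

Let $e$ be a translate of $1_Ge_a$ or $1_Ge_b$. Within $m/4$ of the ends of its support, $|e(x)|\le e^{-h/2}$. At its other sites, the normalization gives

$$|e(x)|\lesssim e^{-(N_L+N_R)/2},$$

where $-N_L$ and $-N_R$ are the minima of $V_x$ over $m/4$ steps to the left and to the right. The two sides are independent.

Let $e'$ be another such vector, built after redrawing each bond with probability $p=1-e^{-t}$. Summing Lemma 2 over $k$ on each side gives

$$\mathbb E|\langle e|e'\rangle|^2\le\mathbb E\sum_x|e(x)e'(x)|\lesssim m\,\big(m^{-1/2-c\sqrt p}\big)^2+me^{-h/2}\lesssim m^{-c\sqrt p}.$$

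Only $O(m)$ translates overlap a given one. Therefore $\langle f,e^{-tB}f\rangle\lesssim m^{1-c\sqrt p}$, and

$$\langle f,(1+B)^{-1}f\rangle\lesssim m\int_0^1m^{-c\sqrt p}\,dp\lesssim\frac{m}{\log^2m}.$$

By the Cauchy–Schwarz inequality and Lemma 1,

$$\langle f,g\rangle^2\lesssim(1+\mathcal E(g_*))\,\frac{m}{\log^2m} .$$

Comparison with (4) yields $\mathcal E(g_*)\ge c\,m\log^2m$. This proves (b). ∎

## 4. Localization and exchange of levels in *long* strands

We now assume that $\xi_x$ has a bounded density $\rho$, and construct a trial operator for (1). Since $[H,(X+g)\otimes1]=[H_0,X+g]\otimes P$, it suffices to treat the chain. From now on $H=H_0$.

Put

$$\lambda=(\log\Gamma)^2,\quad L=\lambda^3,\quad\delta=L^{-50},\quad p=(\delta/2\lambda)^2,$$
$$h_0=8\lambda/\delta,\quad h_{\max}=10\Gamma,\quad n(h)=\lambda h^2 .$$

A quantity is *negligible* if it is $O(\Gamma^{-k})$ for every $k$, as $e^{-c\lambda}$ is. Exponents written as $\lambda^C$ or $\Gamma^C$ are absolute. The *level* of an energy $E$ is $\log(1/|E|)$.

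### 4.1 Localization near the band centre

The next lemma is a quantitative form of the Kunz–Souillard method [18].

**Lemma 3.** *Almost surely $H$ has pure point spectrum away from 0. For $u\ge1$, the correlator $Q_u(x,y)=\sum_{|E_i|>e^{-u}}|\psi_i(x)\psi_i(y)|\le1$ satisfies*

$$\mathbb EQ_u(x,y)\lesssim u\,e^{-c|x-y|/u^2}.$$

*Proof.* It suffices to prove the bound uniformly in finite boxes. Lower semicontinuity of correlators and the RAGE theorem then give both statements [19, Ch. 7]. By symmetry we take $E>0$.

For an eigenvector put $j_x=t_x\psi(x)\psi(x+1)$ and $\alpha_x=j_x/(E\psi(x)^2)$. Then

$$j_{x-1}+j_x=E\psi(x)^2,\qquad\frac{j_x}{j_{x-1}}=\frac{\alpha_x}{1-\alpha_x},\qquad\alpha_x=\frac{t_x^2}{E^2(1-\alpha_{x+1})}.$$

At given $E$, the recursion determines $\alpha_x$ from the bonds to the right of $x$. The eigenvalue condition at bond $b$ reads $t_b^2=\kappa(1-\alpha_{b+1})$, where $\kappa$ depends only on $E$ and the bonds to the left. Let $\xi_b(E)$ be its solution. Since $\partial E/\partial\xi_b=2j_b$, changing variables from $\xi_b$ to $E$ gives, for $b'\ge b$,

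$$\mathbb E\sum_{E_i>e^{-u}}\frac{|j_bj_{b'}|^{1/2}}{E_i}=\frac12\int_{e^{-u}}^{C}\frac{dE}{E}\;\mathbb E\Big[\rho(\xi_b(E))\prod_{x=b+1}^{b'}\Big|\frac{\alpha_x}{1-\alpha_x}\Big|^{1/2}\Big].$$

The factor $\rho(\xi_b(E))$ is zero when there is no solution.

On $L^2(\mathbb R,d\alpha/|\alpha|)$ define a unitary $W$ and a contraction $K$ by

$$Wf(\alpha)=\Big|\frac{\alpha}{1-\alpha}\Big|^{1/2}f(1-\alpha),\qquad Kf(\alpha)=\mathbb Ef\Big(\frac{t_0^2}{E^2\alpha}\Big).$$

Integrate out the bonds $b+1,\dots,b'$ in turn. For $b'>b$, the expectation becomes an average of matrix elements of $W(KW)^{b'-b-1}$ between functions of norm $O(\|\rho\|_2)$. For $b'=b$ it is at most $\|\rho\|_\infty$. Since $\psi(x)^2\le(|j_{x-1}|+|j_x|)/E$, it remains to show that $\|KWKWK\|^2\le1-c/u^2$.

In the variable $\log|\alpha|$, $K$ is a convolution followed by a reflection. Its Fourier multiplier has squared modulus at most $1-c\min(k^2,1)$. Suppose $\|f\|\le1$ and $\|Kf\|^2\ge1-\varepsilon^2$. Then both $f$ and $Kf$ satisfy $\int\min(k^2,1)|\hat f|^2\lesssim\varepsilon^2$.

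The part with $|k|>1$ has squared norm $O(\varepsilon^2)$. The remaining part has squared supremum $O(\varepsilon)$, by the Sobolev inequality. So $f$ and $Kf$ have mass $O(l\varepsilon)$ in any interval of $\log|\alpha|$ of length $l\ge1$.

Now suppose $\|KWKWKf\|^2\ge1-\varepsilon^2$, and put $f_1=Kf$, $f_2=KWf_1$. The mass bound applies to $f_i$ and $Wf_i$. As $W$ carries mass by $\alpha\mapsto1-\alpha$, each $f_i$ also has mass $O(\varepsilon)$ on $|\alpha|\le1/2$. Hence each has mass $O(\varepsilon u)$ on $|\alpha|\le a_0:=2+t_{\max}^2/E^2$.

Thus $Wf_1$ has mass $O(\varepsilon u)$ on $|\alpha|\le a_0-1$, and so $f_2$ has mass $O(\varepsilon u)$ on $|\alpha|\ge1$. Altogether $1-\varepsilon^2\le\|f_2\|^2\lesssim\varepsilon u$, which forces $\varepsilon\ge c/u$. ∎

### 4.2 Freezing most of the bonds

Let $\Lambda$ contain each bond independently with probability $p$, and put $B_\Lambda=\sum_{x\in\Lambda}(1-\mathbb E_x)$. We call $\Lambda$ and $(\xi_x)_{x\notin\Lambda}$ the *frozen data*. Trial operators may now depend on $\Lambda$, and inner products include the average $\mathbb E_\Lambda$.

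For a set $T$ of bonds, $\mathbb E_\Lambda(1+|T\cap\Lambda|)^{-1}\le1/(p(1+|T|))$. Applying Cauchy–Schwarz to each Hoeffding component gives

$$\mathcal E(\mathbb E_\Lambda g)\le p^{-1}\langle g,(1+B_\Lambda)g\rangle .\tag{5}$$

Averaging over $\Lambda$ does not increase $\|[H,X+g]\|$. So, at the price $p^{-1}\le\lambda^C$, the trial operator may depend on the frozen data in an arbitrary way.

### 4.3 Locating the eigenstates

Define $\bar S$ and $\bar V_x$ like $S$ and $V_x$, with the increments in $\Lambda$ set to zero.

A walk is *regular at level $h$* on an interval if two conditions hold there. Its oscillation is at most $h/10$ on subintervals of length at most $2h^2/\lambda$. It exceeds $3h$ on subintervals of length at least $n(h)/4$.

Fix an interval of length at most $\Gamma^5$. Outside a negligible event, $S$ and $\bar S$ are regular on it at all levels in $[h_0,\Gamma^2]$, and

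$$|V_x(z)-\bar V_x(z)|\le\lambda+\sqrt{p\lambda|z-x|}.\tag{6}$$

This follows from the Hoeffding and Bernstein inequalities, the central limit theorem on blocks of length $Ch^2$, and a union bound.

For $h\in[h_0,h_{\max}]$ we make three definitions.

- A site $x$ is an *$h$-peak* if, for all $h'\in[h_0,h]$ and $|z-x|\le n(h')$, the inequality $\bar V_x(z)<-\delta h'$ implies $\max_{[x,z]}\bar V_x\ge(1-\delta)h'$.
- It is *$h$-marked* if, in addition, some $z$ with $|z-x|\le n(h)/2$ satisfies $\bar V_x(z)\le\delta h$ and $|\max_{[x,z]}\bar V_x-h|\le\delta h$.
- Two $h$-marked sites at distance at most $n(h)$ are joined by an *edge of level $h$*.

There are no peaks or edges above level $h_{\max}$. The resulting graph is covariant and depends only on the frozen data.

**Lemma 4.** *Outside a negligible event, the following holds for all $|x|\le\Gamma^3$. If a normalized eigenvector $\psi$ has level $h\in[h_0,h_{\max}]$ and $|\psi(x)|\ge e^{-\lambda}$, then $x$ is $h$-marked.*

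*Proof.* Take $x$ even and $S(x)=0$. Write $V=V_x$, $n=n(h)$ and $f=\psi/\varphi$. By (2), for odd $y$,

$$|f(y+1)-f(y-1)|\le e^{-h+V(y)}.$$

Suppose $|z-x|\le n$, $V(z)\le-3\lambda$ and $\max_{[x,z]}V<h-3\lambda$. Summing from $z$, or its even neighbour, to $x$ gives $|\psi(x)|\lesssim ne^{-3\lambda}$. This is a contradiction. At distance $n(h')$ the error in (6) is at most $\delta h'-3\lambda$, so $x$ is an $h$-peak.

Let $I\subset I'$ be the maximal intervals around $x$ on which $V<h-3\lambda$ and $V<h+3\lambda$. Suppose that $V>3\lambda$ at all sites of $I'\setminus I$ within distance $n/2$ of $x$. By the first step and regularity, $I'$ then lies within $n/4$ of $x$.

Let $\phi$ be the restriction of $\varphi$ to the even sites of $I'$. By (2), $\|H\phi\|\lesssim e^{-h-3\lambda}$, and hence $|\langle\phi|\psi\rangle|\lesssim e^{-3\lambda}$.

On the other hand, $I'\setminus I$ contributes at most $ne^{-3\lambda}$ to this inner product. On the even sites of $I$ we have $|f-f(x)|\le ne^{-3\lambda}$, so $I$ contributes at least $e^{-\lambda}/2$ in modulus. This is again a contradiction.

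Hence some $z\in I'\setminus I$ within $n/2$ of $x$ has $V(z)\le3\lambda$. By (6), $x$ is $h$-marked. ∎

### 4.4 Clusters of exchanging levels

Let $F(x)$ be the leftmost site of the cluster of $x$ in the graph.

**Proposition 5.** *The clusters are almost surely finite, $\mathbb EF(0)^2\lesssim\lambda^C\Gamma^2$, and $\mathbb EF(0)^4\lesssim\Gamma^C$.*

The proof is a multiscale induction in the style of Fröhlich and Spencer [20]. Put $h_j=L^jh_0$ and $r_j=3n(h_j)$. *Band $j$* is the set of levels $[h_{j-1},h_j)$. Let $\mathcal C_j(x)$ be the cluster of $x$ formed by edges of level below $h_j$.

**Generic windows.** Fix $j\ge1$ with $h_{j-1}\le h_{\max}$, and put $b=h_{j-1}^2/\lambda$ and $\tau=\delta h_j$. Cut $\mathbb Z$ into blocks of $\lfloor b/10\rfloor$ sites. A *block value* is the maximum or minimum of $\bar S$ on a block.

The window of radius $20r_j$ about a site is *generic* if $\bar S$ is regular on it at all levels in $[h_{j-1},h_j]$, and its block values satisfy

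$$|m_1-m_2|>10\tau,\qquad\big||m_1-m_2|-h_j\big|>10\tau,\qquad\big||m_1-m_2|-|m_3-m_4|\big|>10\tau .\tag{7}$$

Each inequality is required whenever the block of $m_1$ is neither equal nor adjacent to another block occurring in it. If $h_{j-1}>h_{\max}$, every window counts as generic.

The failure of (7) has probability $O(L^{-36})$, even given the increments in an interval shorter than half a block. To see this, fix the signs in one expression. It is then linear in the total increments across the two blocks adjacent to that of $m_1$, with integer coefficients that differ by one. The Berry–Esseen theorem, applied where the coefficient is nonzero, bounds the probability by $C\tau/\sqrt b\le\delta L^2$. There are $O(L^{12})$ expressions.

**Lemma 6.** *In a generic window, within $15r_j$ of its centre, the following hold.*

*(i) Two $h_{j-1}$-peaks at distance at most $b$ are at distance at most $b/5$. The peaks thus split into classes of diameter at most $b/5$, more than $b$ apart.*

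*(ii) Let $x$ be marked at level $h$ in band $j$. Let $x'$ be an $h'$-peak with $h\le h'\le h_j$ and $|x-x'|\le h^2/\lambda$. Then $h'\le h+3\tau<h_j$.*

*(iii) Edges of band $j$ join each class to at most one other class, its partner.*

*Proof.* Let $h\in[h_{j-1},h_j]$. By regularity, an $h$-peak $x$ has $\bar V_x\ge-\tau$ within distance $h^2/\lambda$. In particular $\bar S(x)$ is within $\tau$ of a value of its block.

Two $h$-peaks within distance $h^2/\lambda$ have the same parity. Otherwise follow $\bar S$ until it has moved by $h/2$; whichever way it moves, one of the two peak conditions fails. Their heights therefore differ by at most $\tau$. The first inequality in (7) gives (i).

Let $x$ be $h$-marked, with $z$ as in the definition. Let $y$ maximize $\bar V_x$ on $[x,z]$. By regularity, $y$ is farther than $h^2/\lambda$ from both $x$ and $z$. So $\bar S(y)$ is a block value, and $h$ is within $2\tau$ of $|m_1-m_2|$ for values of the blocks of $x$ and $y$. The second inequality in (7) gives $h+3\tau<h_j$.

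Suppose that $h'>h+3\tau$ in (ii). Between $x'$ and any site in the block of $z$, we have $\bar V_{x'}\le h+2\tau<(1-\delta)h'$. The peak condition gives $\bar V_{x'}\ge-\tau$ on that block, while $\bar V_{x'}(z)\le2\tau$. The blocks of $x'$ and $z$ then have values within $3\tau$ of each other. They are more than two blocks apart, so this contradicts (7) and proves (ii).

For (iii), fix a marked site $x$ of the class, with $h$ and $y$ as above. Let $x'$ be joined to the class by an edge of band $j$ and level $h'$, and let $y'$ be its own maximizer. By (ii), $|h-h'|\le3\tau$. By the third inequality in (7), the block of $x'$ equals or adjoins that of $x$, $y$ or $y'$. The last is impossible. So $x'$ belongs to the class of $x$ or lies within $b/5$ of $y$, and all peaks near $y$ belong to one class. ∎

*Proof of Proposition 5.*

**Step 1: bad sites are rare.** Call $x$ *$j$-bad* if $\mathcal C_j(x)$ extends farther than $r_j$ from $x$, or if $x$ is an $h_j$-peak and $\mathcal C_j(x)$ extends farther than $h_j^2/\lambda$. This event depends only on increments within $2r_j$ of $x$. No site is 0-bad. We claim:

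$(*)$ *If a window at scale $j$ is generic, and its $(j-1)$-bad sites lie in an interval $I$ of length $10r_{j-1}$, then no site within $10r_j$ of its centre is $j$-bad.*

Follow a path in $\mathcal C_j(x)$ from $x$, stopping it if it gets farther than $r_j$. Split it at its edges of band $j$. Each remaining piece either contains a site that is not $(j-1)$-bad or lies in $I$. So it has diameter at most $10r_{j-1}$.

If a piece joins two different classes, both its endpoints are $(j-1)$-bad, so both classes meet $I$. By (iii), the path therefore visits either one pair of partner classes, or only classes meeting $I$ and their partners. Its diameter is at most $2n(h_j)+O(r_{j-1})<r_j$.

Now let $x$ be an $h_j$-peak. By (ii) its class has no edge of band $j$. If the path uses no such edge, it stays within $10r_{j-1}$ of $x$. Otherwise the class of $x$ meets $I$, and every band edge between different classes has an endpoint within $11r_{j-1}$ of $x$. By (ii), the level $h$ of such an edge obeys $h^2/\lambda\le11r_{j-1}$. The path thus stays within $O(\lambda^2r_{j-1})<h_j^2/\lambda$ of $x$. This proves $(*)$.

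Let $q_j$ be the probability that an interval of length $r_j$ contains a $j$-bad site. Bad events more than $4r_{j-1}$ apart at scale $j-1$ are independent. So $(*)$ gives $q_j\le L^{-35}+CL^4q_{j-1}^2$, and by induction $q_j\le2L^{-35}$.

**Step 2: clean scales.** Let $\mathsf R_k$ be the event that 0 is $k$-bad or that $\mathcal C_k(0)$ contains an $h_k$-peak. These events decrease with $k$, and $\mathsf R_k$ depends only on increments within $2r_k$ of 0. Outside $\mathsf R_k$, the entire cluster of 0 lies within $r_k$. Put $a_k=\mathbb P(\mathsf R_k)$.

Call scale $j$ *clean* if its window about 0 is generic and contains no $(j-1)$-bad site. For $j\ge3$,

$$\mathbb P(\mathsf R_{j-3}\text{ and }j\text{ not clean})\le L^{-30}a_{j-3}+\text{negligible},\tag{8}$$

and the last term is absent if $h_{j-2}>h_{\max}$. Indeed, by $(*)$ at scale $j-1$, an unclean scale requires one of three events:

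- a nongeneric window at scale $j$ or $j-1$;
- a $(j-1)$-bad site in the window at scale $j$, farther than $10r_{j-1}$ from 0;
- a $(j-2)$-bad site in the window at scale $j-1$, farther than $5r_{j-2}$ from 0.

The last two are independent of $\mathsf R_{j-3}$ and have probability $O(L^{-33})$. The first is covered by the conditional estimate for (7) and by regularity.

Suppose $\mathsf R_k$ occurs and the scales $j+1,\dots,k$ are clean, with $j<k$. Then 0 is not $k$-bad, so $\mathcal C_k(0)$ contains an $h_k$-peak $x$. This site is not $(k-1)$-bad, and by (ii) its class has no edge of band $k$. Hence $\mathcal C_k(x)=\mathcal C_{k-1}(x)$. Repeating the argument down the clean scales gives $|x|\le h_j^2/\lambda$.

**Step 3: the probability of a nearby peak.** Condition on the increments in $[-21r_j,21r_j]$. Apart from a negligible event, an $h_k$-peak $x$ with $|x|\le h_j^2/\lambda$ exists with conditional probability $O((h_{j+1}/h_k)^2)$.

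To see this, put $u=h_{j+1}$ and assume $k\ge j+2$, since otherwise the bound is trivial. By regularity, $\bar S$ oscillates by at most $u/10$ on the conditioned interval. Fix the parity of $x$, and measure the walk from either end of that interval. For every $i$ with $2^iu\le h_k$, regularity and the peak condition force it to reach $(1-\delta)2^iu-u/10$ before falling below $-\delta2^iu-u/10$.

By optional stopping, each stage $i\ge1$ succeeds with conditional probability at most $(1+2\delta)/2$. There are $O(\log\Gamma)$ stages and $\delta\log\Gamma\le1$. Each side therefore contributes $O(u/h_k)$, and the two sides are independent.

**Step 4: summation.** Let $h_k\le h_{\max}$. Decompose $\mathsf R_k$ according to the largest unclean scale $j\in[3,k]$, taking $j=2$ if there is none. Cleanliness of scale $j$ is determined within $21r_j$ of 0. Steps 2 and 3 give

$$h_k^2a_k\lesssim h_3^2+L^{-22}\sum_{i\le k-3}h_i^2a_i .$$

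There are at most $\log\Gamma$ such scales, so by induction $a_k\lesssim h_3^2/h_k^2$.

If $h_k>h_{\max}$, there are no $h_k$-peaks, and $\mathsf R_k$ implies that scale $k$ is not clean. By (8), $a_k$ then falls by a factor $L^{-30}$ every three steps. Meanwhile $r_k$ grows by $L^2$ per step. Summing

$$\mathbb E|F(0)|^q\le r_0^q+\sum_kr_{k+1}^qa_k$$

for $q=2$ and $q=4$ proves the proposition. ∎

### 4.5 Result for the upper bound

Regard $F$ as a multiplication operator. Then $F-X$ is covariant and $B_\Lambda(F-X)=0$. In $L^4(\mathbb P)$ we have $\|F(x)-F(0)\|_4\lesssim|x|+\Gamma^C$. For $\eta>0$ put

$$w_\eta=(\eta-A)^{-1}i[H,F]=\eta\int_0^\infty e^{-\eta t}\big(e^{itH}Fe^{-itH}-F\big)\,dt .$$

Then

$$i[H,F+w_\eta]=\eta\,w_\eta .\tag{9}$$

Let $\eta_0=\exp(-\lambda n(h_0))$, which is negligible.

**Lemma 7.** *Let $\eta\le\eta_0$ and $R=R(\eta)=C\log^3(1/\eta)$. There is a covariant $\tilde w_\eta$ whose column depends only on the frozen data and on the bonds in $[-R,R]$, with*

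$$\|w_\eta-\tilde w_\eta\|\le\eta,\qquad\|\tilde w_\eta\|^2\lesssim R\,\big(R^2+\mathbb EF(0)^2\big).$$

*Proof.* Put $T=\eta^{-2}$. For $|t|\le T$ and $x\ne y$,

$$|e^{-itH}(x,y)|\le2Q_u(x,y)+Te^{-u}.$$

For $|x-y|\ge CT$, the exponential series gives the bound $e^{-|x-y|}$. Take $u=C\log T$ and use Lemma 3. For $|x-y|\ge R/2$ we get

$$\mathbb E|e^{-itH}(x,y)|\le\eta^{100}|x-y|^{-100}.$$

The column of $w_\eta$ is $\eta\int e^{-\eta t}e^{itH}(F-F(0))e^{-itH}|0\rangle\,dt$. Define $\tilde w_\eta$ by restricting the integral to $t\le T$, the multiplier $F-F(0)$ to $|y|\le R/2$, and $H$ to $[-R,R]$.

The first change costs $O(e^{-1/\eta}T\Gamma^C)$. The other two cost $O(\eta^{20}\Gamma^C)$, by the last display, Duhamel's formula and Hölder's inequality. Finally, the new column has norm at most $\max_{|y|\le R/2}|F(y)-F(0)|$. ∎

**Lemma 8.** *For $\eta=\nu^2$, the operator $w=w_\eta-w_{\eta_0}$ has negligible norm.*

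*Proof.* Let $P_>$ project on $|E|>e^{-h_{\max}}$. Put $P_<=1-P_>$, $Q=Q_{h_{\max}}$ and $N(x)=\sum_yQ(x,y)$. Then $\mathbb EN(x)\lesssim\Gamma^C$. Since $\|\psi_i\|_1\ge1$, we also have $\sum_i|\psi_i(x)|\le N(x)$, where the sum runs over the eigenvectors in $P_>$.

As $w$ is self-adjoint, it suffices to bound $P_<wP_<$ and $wP_>$.

We have $P_<[H,F]P_<=P_<[HP_<,F]P_<$, so

$$\|P_<wP_<\|\le2\eta^{-1}\|[HP_<,F]\|.$$

The entries of $HP_<$ are at most $\nu^{10}$. For $|x-y|\ge2$ they are also at most $CQ(x,y)$. Taking the geometric mean and using Lemma 3 gives $\|P_<wP_<\|\lesssim\nu^3\Gamma^C$.

For an eigenvector, $w\psi_i=\mu(H-E_i)(F-F(0))\psi_i$, where

$$\mu(\omega)=\frac\eta{\eta-i\omega}-\frac{\eta_0}{\eta_0-i\omega},\qquad\mu(0)=0,\qquad|\mu(\omega)|\le2\min(1,\eta_0/|\omega|).$$

Therefore the column of $wP_>$ has norm at most $\sum_x|F(x)-F(0)|\,Z(x)$, where

$$Z(x)=1_{F(x)\ne F(0)}\sum_{|E_i|>e^{-h_{\max}}}|\psi_i(0)\psi_i(x)|\;\big\|\mu(H-E_i)|x\rangle\big\|\le2Q(0,x).$$

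By Hölder's inequality and Lemma 3, the sites with $|x|>\Gamma^3$ contribute negligibly. It remains to show that $\mathbb EZ(x)$ is negligible for $|x|\le\Gamma^3$. We split the sum by level.

*Levels $h\ge h_0$.* If $F(x)\ne F(0)$, no edge joins 0 and $x$. By Lemma 4, outside a negligible event, each eigenvector satisfies either $n(h)<|x|$ or $\min(|\psi_i(0)|,|\psi_i(x)|)<e^{-\lambda}$.

The first kind contributes at most $2Q_u(0,x)$ with $u=\sqrt{|x|/\lambda}$, whose mean is negligible. The second kind contributes at most $2e^{-\lambda}(N(0)+N(x))$.

*Levels $h<h_0$.* Put $\zeta=e^{-c\lambda}$ with $c$ small. By Lemma 3, outside a negligible event,

$$\sum_{|y-x|>n(h_0)}Q_{2h_0}(x,y)\le\zeta^2 .$$

So an eigenvector of level below $2h_0$ with $|\psi(x)|\ge\zeta$ has norm at most $\zeta$ outside the interval $I$ of radius $n(h_0)$ about $x$.

The energies $E,E'$ of two such eigenvectors differ by at least $e^{-Cn(h_0)}>\sqrt{\eta_0}$. This is a form of the Kirsch–Simon splitting bound [21]. To prove it, note that their Wronskian is at most $|E-E'|$ everywhere. Hence some unit linear combination $\chi$ is $O(|E-E'|^{1/2})$ at the first two sites of $I$. As $\|(H-E)\chi\|\le|E-E'|$, the three-term recursion gives $|\chi|\le e^{Cn(h_0)}|E-E'|^{1/2}$ on $I$. But $\chi$ has nearly all its norm on $I$.

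Consequently, either $|\psi_i(x)|<\zeta$, or all other eigenvectors with energy within $\sqrt{\eta_0}$ of $E_i$ are smaller than $\zeta$ at $x$. In the second case

$$\big\|\mu(H-E_i)|x\rangle\big\|\le2\sqrt{\eta_0}+2\sqrt{\zeta N(x)} .$$

These levels therefore contribute at most $2\zeta N(0)+2\sqrt{\eta_0}+2\sqrt{\zeta N(x)}$, which has negligible mean. ∎

We can now prove (c). Put $\eta=\nu^2$, $R_1=2R(\eta)+1\lesssim\Gamma^3$ and $R_0=2R(\eta_0)+1\lesssim\lambda^C$. Define

$$g=F-X+1_{B_\Lambda\le R_1}\,w_\eta .$$

By Lemmas 7 and 8 and Proposition 5,

$$\|w_\eta\|^2\lesssim\lambda^C\Gamma^2,\qquad\|1_{B_\Lambda>R_1}w_\eta\|\le\nu^2,\qquad\|1_{B_\Lambda>R_0}w_\eta\|\text{ is negligible}.$$

By (9), $\|[H,X+g]\|\le\nu^2\|w_\eta\|+C\nu^2\le\nu$. Moreover,

$$\langle g,(1+B_\Lambda)g\rangle\lesssim\mathbb EF(0)^2+R_0\|w_\eta\|^2+R_1\|1_{B_\Lambda>R_0}w_\eta\|^2\lesssim\lambda^C\Gamma^2 .$$

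Equations (5) and (1), applied to $\mathbb E_\Lambda g$, give $D\lesssim\nu\lambda^C\Gamma^2$. This proves (c). ∎

## 5. Summary

We have shown that the dynamical off-diagonal disorder identified in [1] produces diffusion in the ladder model. For a bounded density of $\log t_x$,

$$c\,\nu\log^2\tfrac1\nu\,\big(\log\log\tfrac1\nu\big)^2\;\le\;D(\nu)\;\le\;C\,\nu\log^2\tfrac1\nu\,\big(\log\log\tfrac1\nu\big)^a .$$

The power of $\nu$ and the power of the logarithm are exact. They do not depend on the onsite energies, the inter-strand hopping or the backbone coupling. Since $D/\nu\to\infty$, no finite localization length describes the slow limit.

The result can be compared with transient localization [5]. In the strong-disorder picture [12], a fraction of order $\Gamma^{-2}$ of the states has spread over a distance $\Gamma^2$ by time $1/\nu$. Inserting this heuristic static law gives $D\approx\nu\Gamma^2$. That estimate has the right exponents, but it is too small by at least the unbounded factor $(\log\Gamma)^2$. The extra factor arises because the centres of these states move well before a typical bond has been redrawn.

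The power of the iterated logarithm is not determined here; we expect the lower bound to be sharp. The noise is classical, so the result describes the high-temperature regime. Static, aperiodic base sequences are not covered.
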